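\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheoremstyle{runin}{9pt}{9pt}{\upshape}{}{\bfseries}{}{0.4em}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{runin}
\newtheorem{nr}[subsection]{}

\newcommand{\St}{\operatorname{St}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
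\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Link}{\mathsf{L}}
\newcommand{\Thin}{\mathsf{T}}
\newcommand{\AP}{\mathsf{AP}}

\begin{document}

\title{Paracompactness of normal spaces with an ortho-base}
\author{Claude}
\date{Autonomous unpublished manuscript}

%Mathematics Subject Classification: 54D20, 54D15, 54D70, 54A35, 03E35, 03E55

\maketitle

\begin{abstract}
We prove in ZFC that every collectionwise normal space with an ortho-base is paracompact. Relative to a proper class of supercompact cardinals, we then show it consistent that every normal space with an ortho-base is paracompact. This statement is therefore independent of ZFC. The main set-theoretic tool is a form of Dow's endowment lemma for Cohen subsets of successors of singular cardinals. In the same model, the normal Moore space conjecture holds together with its analogue at every regular cardinal.
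\end{abstract}

\section{Introduction}

In \cite{Bing}, Bing proved that collectionwise normal Moore spaces are paracompact, and hence metrizable. Whether normality is enough depends on set theory. Nyikos \cite{NyikosPMEA} showed that it consistently is, assuming a strongly compact cardinal, and Fleissner \cite{Fleissner} showed that large cardinals cannot be avoided.

Ortho-bases were introduced by Nyikos \cite{NyikosBase} and studied by Lindgren and Nyikos \cite{LN}. They are bases in which every subfamily either has open intersection or is a neighborhood base at a point. Metacompact Moore spaces have such bases, and so do non-archimedean spaces, whose points may have arbitrarily large character. The paracompact spaces with an ortho-base are called proto-metrizable; see \cite{GM} and \cite{JK} for the relation of these notions to monotone covering properties. Two questions go back to the beginnings of this theory in the 1970s. Is every collectionwise normal space with an ortho-base paracompact? Is it consistent that every normal space with an ortho-base is paracompact? We answer both affirmatively. The implication
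\[
\text{collectionwise normal}+\text{ortho-base}\implies\text{paracompact}
\]
is a theorem of ZFC (Theorem \ref{cwn}), and
\[
\text{normal}+\text{ortho-base}\implies\text{paracompact}
\]
is consistent relative to a proper class of supercompact cardinals (Theorem \ref{main}).

The closest earlier results on the second question are those of Nyikos \cite{NyikosPMEA} and of Dow, Tall and Weiss \cite{DTW}. They give models in which normal spaces of character less than $2^{\aleph_0}$ are collectionwise normal. Since an ortho-base puts no bound on the character, we need an argument of this kind at every regular cardinal, and two difficulties appear. First, the argument of \cite{DTW} rests on Dow's endowment lemma for Cohen forcing, whose proof uses the fact that a small set has few subsets. This is true for subsets of $\omega$ or of an inaccessible cardinal, but not at the successor of a singular cardinal. Second, separations obtained for different characters have to be combined into one.

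Section \ref{first} contains an exhaustion argument for ortho-bases and the answer to the first question. In Section \ref{characters}, the same argument combines separations for different characters, and the second question is reduced to a combinatorial principle. Section \ref{thin} introduces thin covers, which replace the counting of subsets. They yield the endowment lemma of Section \ref{cohen}, from which the combinatorial principle follows by reflection. The model is built in Section \ref{model}.

\section{The collectionwise normal case}\label{first}

All spaces are $T_1$. We refer to \cite{Engelking} for general topology, and to \cite{Jech} and \cite{Cummings} for forcing and large cardinals. The expression $\omega^\alpha$ always denotes an ordinal power.

\begin{nr}\label{ortho}
\textbf{Ortho-bases.} A base $\cB$ of a space $X$ is an \emph{ortho-base} if, for every $\cA\subseteq\cB$, either $\bigcap\cA$ is open, or $\bigcap\cA$ consists of one point and $\cA$ is a neighborhood base at that point. Once $\cB$ is fixed, a \emph{basic cover} is a cover of $X$ by members of $\cB$. We write $\St(x,\cV)$ for the union of the members of $\cV$ that contain $x$. Ortho-bases have the following property.
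\begin{enumerate}
\item[$(\ast)$] Let $N$ be a neighborhood of $x$, and let $(\cV_i)_{i\in I}$ be basic covers with $\St(x,\cV_i)\not\subseteq N$ for all $i$. Then some open neighborhood of $x$ is contained in a member of each $\cV_i$.
\end{enumerate}
Indeed, choose $B_i\in\cV_i$ with $x\in B_i\not\subseteq N$. These sets do not form a neighborhood base at $x$, so their intersection is open.

For an open set $O$ and a basic cover $\cV$, put
\[
O[\cV]:=\{x\in X\mid\St(x,\cV)\subseteq O\}\ .
\]
This subset of $O$ is closed, since its complement is the union of the members of $\cV$ that are not contained in $O$.
\end{nr}

\begin{nr}\label{character}
\textbf{Characters.} Let $x$ be a non-isolated point of a space with an ortho-base. Let $\nu$ be the least size of a family $\{B_i\mid i<\nu\}$ of basic neighborhoods of $x$ whose intersection is not a neighborhood of $x$. Then $\nu$ is infinite, and this family is a base at $x$. By minimality, an intersection of fewer than $\nu$ neighborhoods of $x$ is a neighborhood. Hence the interiors of the sets $\bigcap_{k\le i}B_k$ form a decreasing base at $x$, and no base at $x$ has size less than $\nu$. It follows that $\nu$ is regular and equals the character $\chi(x)$. We record that
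\begin{enumerate}
\item[$(\ast\ast)$] $x$ is not in the closure of a union of fewer than $\chi(x)$ closed sets that omit $x$.
\end{enumerate}
\end{nr}

\begin{prop}\label{exhaustion}
Let $X$ be a normal space with an ortho-base, and $\cO$ an open cover of $X$. For every ordinal $\alpha$ and basic cover $\cV$, let $E_\alpha(\cV)$ be a closed set contained in a member of $\cO$. Suppose that each non-isolated point $x$ has a neighborhood $N(x)$ and an ordinal $\alpha(x)$ such that $\omega^{\alpha(x)}<\chi(x)$ and
\[
\St(x,\cV)\subseteq N(x)\implies x\in E_{\alpha(x)}(\cV)
\]
for all basic covers $\cV$. Then $X$ has a $\sigma$-discrete open cover whose closures refine $\cO$.
\end{prop}

\begin{proof}
Write $X=\{x_\gamma\mid\gamma<\tau\}$. Let $\ell(\gamma)$ be the last exponent in the Cantor normal form of $\gamma$, with $\ell(0)=0$. We construct continuous maps $f_{\gamma,n}:X\to[0,1]$, for $\gamma<\tau$ and $n<\omega$, in such a way that the open sets
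\[
C_\gamma:=\{x\in X\mid f_{\beta,n}(x)>0\text{ for some }\beta<\gamma,\ n<\omega\}\qquad(\gamma\le\tau)
\]
are also closed.

Suppose that $C_\gamma$ is clopen, and proceed by recursion on $n$. For $n\ge1$, let $\cV_{\gamma,n}$ consist of the basic sets that are contained in or disjoint from $C_\gamma$, and on which each $f_{\gamma,k}$ with $k<n$ has oscillation at most $1/n$. This is a basic cover. By normality, we can choose $f_{\gamma,n}$ to vanish outside some member of $\cO$, and to equal $1$ on
\[
\{x_\gamma\}\ \text{ if }n=0\ ,\qquad E_{\ell(\gamma)}(\cV_{\gamma,1})\ \text{ if }n=1\ ,\qquad E_0(\cV_{\gamma,n})\ \text{ if }n\ge2\ .
\]

To see that $C_{\gamma+1}$ is closed, let $x\notin C_{\gamma+1}$ be non-isolated. If $\chi(x)>\omega$, then $x\notin\overline{C_{\gamma+1}}$ by $(\ast\ast)$, because $C_{\gamma+1}$ is an $F_\sigma$-set. If $\chi(x)=\omega$, then $\alpha(x)=0$. Since $f_{\gamma,n}(x)=0$, we have $\St(x,\cV_{\gamma,n})\not\subseteq N(x)$ for all $n\ge2$. By $(\ast)$, some neighborhood $W$ of $x$ lies in a member of each of these covers. Then $W$ misses $C_\gamma$, and every $f_{\gamma,k}$ is constant, hence zero, on $W$. Thus $W$ misses $C_{\gamma+1}$.

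Now let $\gamma$ be a limit ordinal, and let $x\notin C_\gamma=\bigcup_{\beta<\gamma}C_\beta$ be non-isolated. If $\cf\gamma<\chi(x)$, then $x\notin\overline{C_\gamma}$ by $(\ast\ast)$. Otherwise, for cofinally many $\beta<\gamma$ there is $n\ge1$ such that $f_{\beta,n}=1$ on $E_{\alpha(x)}(\cV_{\beta,n})$. Indeed, if $\alpha(x)=0$, take any $\beta$ and $n=2$. If $\alpha(x)>0$, take $n=1$ and $\beta=\zeta+\omega^{\alpha(x)}$ with $\zeta<\gamma$; here $\beta<\gamma$ because $\omega^{\alpha(x)}<\cf\gamma$. For all these pairs we have $\St(x,\cV_{\beta,n})\not\subseteq N(x)$. The neighborhood of $x$ given by $(\ast)$ misses cofinally many $C_\beta$, so it misses $C_\gamma$.

This completes the construction. Since $C_0=\emptyset$ and $C_\tau=X$, the clopen sets $D_\gamma:=C_{\gamma+1}\setminus C_\gamma$ partition $X$. For fixed $n$ and $m\ge1$, the open sets $\{x\in D_\gamma\mid f_{\gamma,n}(x)>1/m\}$, $\gamma<\tau$, form a discrete family, and each has its closure in a member of $\cO$. These countably many families cover $X$.
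\end{proof}

\begin{thm}\label{cwn}
Every collectionwise normal space with an ortho-base is paracompact, and hence proto-metrizable.
\end{thm}

\begin{proof}
Let $\cU$ be a well-ordered open cover of such a space $X$. Let $\cO$ consist of the unions of disjoint families of open sets, each of which is contained in a member of $\cU$. For a basic cover $\cV$, consider as in \cite{Bing} the closed sets
\[
F_U:=U[\cV]\setminus\bigcup_{U'<U}U'\qquad(U\in\cU)\ .
\]
A member of $\cV$ that meets $F_U$ is contained in $U$, so it misses $F_{U'}$ for all $U'>U$. The family $(F_U)$ is therefore discrete. By collectionwise normality, its union is a closed subset of a member of $\cO$. Take this union for $E_\alpha(\cV)$, independently of $\alpha$. The hypothesis of Proposition \ref{exhaustion} holds with $\alpha(x)=0$, and with $N(x)$ the first member of $\cU$ containing $x$.

We obtain a $\sigma$-discrete open cover $\cW$ whose closures refine $\cO$. For $W\in\cW$, write $\overline W\subseteq\bigcup_iO_i$, where the $O_i$ are disjoint open subsets of members of $\cU$. The sets $W\cap O_i$ form a discrete family with union $W$. Replacing every $W$ by this family gives a $\sigma$-discrete open refinement of $\cU$. As $X$ is regular, it is paracompact by Michael's theorem \cite[5.1.11]{Engelking}.
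\end{proof}

\begin{ex}\label{fleissner}
A metacompact Moore space has a development by point-finite covers, each refining the previous one. The union of these covers is an ortho-base: a subfamily with a common point $x$ is either finite, or has members in infinitely many of the covers and is then a base at $x$. Fleissner \cite{Fleissner} constructed a normal, metacompact, non-metrizable Moore space under CH, and also under the assumption that there is no inner model with a measurable cardinal. Such a space is not paracompact. So ZFC does not prove Theorem \ref{cwn} for normal spaces, and the consistency of that statement requires large cardinals.
\end{ex}

\section{Points of different characters}\label{characters}

\begin{nr}
\textbf{Partial separations.} A discrete family $(F_d)_{d\in D}$ of closed subsets of $X$ is \emph{separated at} $Y\subseteq X$ if there are pairwise disjoint open sets $U_d\supseteq F_d\cap Y$. The set $Y$ is not assumed to be closed.
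\end{nr}

\begin{prop}\label{mixing}
Let $X$ be a normal space with an ortho-base. Suppose that its set of non-isolated points is a union of sets $X_\alpha$, indexed by ordinals, such that
\begin{enumerate}[i)]
\item $\omega^\alpha<\chi(x)$ for all $x\in X_\alpha$;
\item every discrete family of closed subsets of $X$ is separated at each $X_\alpha$.
\end{enumerate}
Then $X$ is paracompact.
\end{prop}

\begin{proof}
By Theorem \ref{cwn}, it suffices to separate a given discrete closed family $(F_d)_{d\in D}$. Let $F$ be its union. Let $\cO$ be the open cover consisting of all sets
\[
(X\setminus F)\cup\bigcup_{d\in D}U_d\ ,
\]
where the $U_d$ are pairwise disjoint open sets with $U_d\cap F\subseteq F_d$. The last condition can be achieved for any separation by removing $\bigcup_{e\ne d}F_e$ from $U_d$. So by ii), each $X_\alpha$ is contained in some $O_\alpha\in\cO$. Put $E_\alpha(\cV):=O_\alpha[\cV]$, where $X_\alpha$ is taken to be empty for unused indices. For a non-isolated point $x$, choose $\alpha(x)$ with $x\in X_{\alpha(x)}$, and put $N(x):=O_{\alpha(x)}$. Proposition \ref{exhaustion} gives an open cover $\bigcup_{n<\omega}\cW_n$, with each $\cW_n$ discrete, whose closures refine $\cO$.

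Let $W$ belong to this cover, with $\overline W\subseteq(X\setminus F)\cup\bigcup_dU_d$ as above. By normality, there is an open set $W'$ such that
\[
\overline W\cap F\subseteq W'\subseteq\overline{W'}\subseteq\bigcup_{d\in D}U_d\ .
\]
The open sets $W_d:=W\cap W'\cap U_d$ form a discrete family, and satisfy $W\cap F_d\subseteq W_d$ and $\overline{W_d}\subseteq U_d$. Put $G_{d,n}:=\bigcup_{W\in\cW_n}W_d$. For each $n$, the family $(G_{d,n})_{d\in D}$ is discrete, and $\overline{G_{d,n}}$ misses $F_e$ when $e\ne d$. Moreover, $F_d\subseteq\bigcup_nG_{d,n}$. Hence the sets
\[
\bigcup_{n<\omega}\Big(G_{d,n}\setminus\bigcup_{m\le n}\,\bigcup_{e\ne d}\overline{G_{e,m}}\Big)\qquad(d\in D)
\]
are pairwise disjoint open neighborhoods of the $F_d$.
\end{proof}

\begin{nr}
\textbf{Linked bounds.} Let $\mu<\theta$ be infinite regular cardinals. For a set $D$, consider all maps $c:\cP(D)\to\nu$, where $\nu$ is a regular cardinal with $\mu\le\nu<\theta$; the codomain is regarded as part of $c$. The principle $\Link(\mu,\theta)$ asserts that, for every $D$, one can assign to each such map an ordinal $h(c)<\nu$ so that, for any two maps $c,c'$ and any distinct $d,e\in D$, some $A\subseteq D$ satisfies
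\[
d\in A\ ,\qquad e\notin A\ ,\qquad c(A)\le h(c)\ ,\qquad c'(A)\le h(c')\ .
\]
For $\mu=\omega$, this is the combinatorial content of the arguments in \cite{NyikosPMEA} and \cite{DTW}, and it is applied in the same way for every $\mu$.
\end{nr}

\begin{prop}\label{separation}
Assume $\Link(\mu,\theta)$. Let $X$ be normal, and let $Y$ be the set of points that have a decreasing neighborhood base indexed by a regular cardinal in $[\mu,\theta)$. Then every discrete family of closed subsets of $X$ is separated at $Y$.
\end{prop}

\begin{proof}
Let $(F_d)_{d\in D}$ be the family. For each $A\subseteq D$, choose disjoint open sets $O_A\supseteq\bigcup_{d\in A}F_d$ and $O'_A\supseteq\bigcup_{d\notin A}F_d$. For $x\in F_d\cap Y$, fix a decreasing open base $(N_i(x))_{i<\nu}$ with $\nu\in[\mu,\theta)$ regular. Let $c_x(A)$ be the least $i$ such that $N_i(x)$ is contained in $O_A$ or in $O'_A$.

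Suppose that $x\in F_d\cap Y$ and $y\in F_e\cap Y$ with $d\ne e$. The principle gives a set $A$ for which $N_{h(c_x)}(x)\subseteq O_A$ and $N_{h(c_y)}(y)\subseteq O'_A$. So the open sets $U_d:=\bigcup_{x\in F_d\cap Y}N_{h(c_x)}(x)$ are pairwise disjoint.
\end{proof}

\section{Thin covers}\label{thin}

In this section and the next, $\mu$ is an infinite regular cardinal.

\begin{nr}\label{thindef}
\textbf{The principle $\Thin(\mu)$.} A \emph{$\mu$-cover} of a set $I$ is a sequence $(B_\xi)_{\xi<\zeta}$ of subsets of $I$ such that every $r\in[I]^{<\mu}$ is contained in some $B_\xi$. Let $\xi(r)$ be the least such index, so that $r\subseteq r'$ implies $\xi(r)\le\xi(r')$. For $x\in[I]^{<\mu}$, put
\[
\Xi(x):=\{\xi(r)\mid r\subseteq x\}\ .
\]
The cover is \emph{thin} if $|\Xi(x)|<\mu$ for all $x\in[I]^{<\mu}$. We denote by $\Thin(\mu)$ the statement that every set has a thin $\mu$-cover by sets of size at most $\mu$.

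If $\mu$ is $\omega$ or inaccessible, then every $\mu$-cover is thin, so $\Thin(\mu)$ holds. At successor cardinals, the principle is related to the weak Freese--Nation property, which is obtained from weak square principles in \cite{FS}.
\end{nr}

\begin{nr}\label{covering}
\textbf{Preservation.} Let $W\subseteq W'$ be transitive models of ZFC with the same ordinals, and $\kappa$ a cardinal of $W$. We say that $W\subseteq W'$ \emph{covers below $\kappa$} if every set of ordinals of size less than $\kappa$ in $W'$ is contained in a set of $W$ that has size less than $\kappa$ in $W$. In this case $\kappa$ remains a cardinal, and remains regular if it was regular. We need two observations.
\begin{enumerate}[i)]
\item If $W\subseteq W'$ covers below $\mu$, then thin $\mu$-covers of $W$ are still thin $\mu$-covers in $W'$. In particular, $\Thin(\mu)$ passes from $W$ to $W'$.

Indeed, $\xi(r)=\xi(x\cap B_{\xi(r)})$ whenever $r\subseteq x$, so $\Xi(x)=\{\xi(x\cap B_\eta)\mid\eta<\zeta\}$. For $x\in W$, this set is the same in both models, and every new small set is contained in an old one.

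\item If $\kappa$ is singular in $W$ and $W\subseteq W'$ covers below $\kappa$, then it covers below $(\kappa^+)^W$.

Indeed, a set of ordinals of size at most $\kappa$ in $W'$ is a union of fewer than $\kappa$ sets of size less than $\kappa$. Cover these by sets $y_i\in([\gamma]^{<\kappa})^W$, for a suitable $\gamma$. Using an enumeration in $W$, cover the collection of the $y_i$ by a family $Y\subseteq([\gamma]^{<\kappa})^W$ that lies in $W$ and has size less than $\kappa$ there. Then $\bigcup Y$ has size at most $\kappa$ in $W$.
\end{enumerate}
\end{nr}

\begin{nr}
\textbf{Approachability.} We use the following form of a notion due to Shelah \cite{Shelah}. Let $\delta$ be a singular cardinal, and $(a_\eta)_{\eta<\gamma}$ a sequence with $a_\eta\in[\eta]^{<\delta}$. The sequence \emph{approaches} a limit ordinal $\beta\le\gamma$ if there is a cofinal set $A\subseteq\beta$ such that
\[
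A\cap\varepsilon\in\{a_\eta\mid\eta<\beta\}\qquad\text{for all }\varepsilon<\beta\ .
\]
For $\mu<\delta$, the statement $\AP(\delta,\mu)$ says that some such sequence of length $\delta^+$ approaches every $\beta<\delta^+$ of cofinality $\mu$.
\end{nr}

\begin{prop}\label{apthin}
Assume GCH. If $\mu$ is uncountable and $\AP(\delta,\mu)$ holds for every singular $\delta>\mu$, then $\Thin(\mu)$ holds.
\end{prop}

\begin{proof}
We construct the required cover of a cardinal $\delta$ by induction. For $\delta\le\mu$, a single set suffices. For $\delta>\mu$, it is enough to find a thin $\mu$-cover $(Z_i)$ by sets of size less than $\delta$. Indeed, take for each $Z_i$ the cover given by the induction hypothesis, with its operator $\Xi_i$, and concatenate these covers. If $r\subseteq x$, then the first set containing $r$ lies in the block of the first $Z_i$ containing $r$, at a position in $\Xi_i(x\cap Z_i)$. By regularity, this leaves fewer than $\mu$ possibilities for each $x$.

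If $\cf\delta\ge\mu$, take $Z_i=i$ for $i<\delta$. The first index of $r\subseteq x$ depends only on the initial segment of $x$ generated by $r$, so this cover is thin.

Suppose now that $\cf\delta<\mu$. Fix a witness $(a_\eta)_{\eta<\delta^+}$ for $\AP(\delta,\mu)$, an enumeration $(y_\beta)_{\beta<\delta^+}$ of $[\delta]^{<\mu}$, and infinite cardinals $(\delta_t)_{t<\cf\delta}$ increasing to $\delta$. By recursion on $\beta<\delta^+$, we define sets $Z_{\beta,t}\subseteq\delta$ of size at most $\delta_t$. At stage $\beta$, list as $(Y_i)_{i<\delta}$ the sets
\[
y_\beta\ ,\qquad Z_{\alpha,s}\quad(\alpha<\beta,\ s<\cf\delta)\ ,\qquad\bigcup_{\alpha\in a_\beta}Z_{\alpha,s}\quad(s<\cf\delta)\ ,
\]
and put $Z_{\beta,t}:=\bigcup\{Y_i\mid i<\delta_t,\ |Y_i|\le\delta_t\}$. Each listed set has size less than $\delta$, and is therefore contained in some $Z_{\beta,t}$. In particular, the sets $Z_{\beta,t}$, ordered lexicographically, form a $\mu$-cover.

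Suppose that $|\Xi(x)|\ge\mu$ for some $x\in[\delta]^{<\mu}$. Since $\cf\delta<\mu$, there are sets $r_i\subseteq x$, $i<\mu$, whose first indices $(\beta_i,t_i)$ have strictly increasing $\beta_i$. Their supremum $\beta$ has cofinality $\mu$; let $A$ witness that $\beta$ is approached. For each $i$, choose $\alpha_i\in A$ above $\beta_i$, and $s_i$ with $r_i\subseteq Z_{\alpha_i,s_i}$. On an unbounded set $J\subseteq\mu$, the $s_i$ have a constant value $s$. The set $r:=\bigcup_{i\in J}r_i$ is contained in $x$, so $|r|<\cf\beta$. Hence there is $\varepsilon<\beta$ with
\[
r\subseteq\bigcup_{\alpha\in A\cap\varepsilon}Z_{\alpha,s}\ .
\]
Now $A\cap\varepsilon=a_\eta$ for some $\eta<\beta$, so $r\subseteq Z_{\eta,t}$ for some $t$. This gives $\beta_i\le\eta$ for all $i\in J$, a contradiction.
\end{proof}

\section{Cohen subsets}\label{cohen}

\begin{nr}\label{setting}
\textbf{Cohen conditions.} Let $\Fn(I,2,\mu)$ be the set of partial functions from $I$ to $2$ of size less than $\mu$, ordered by reverse inclusion. We will use this poset as computed in an inner model, so we list the properties that are needed. Fix a thin $\mu$-cover $(B_\xi)$ of $I$, and a subposet $\bC\subseteq\Fn(I,2,\mu)$ such that
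\begin{enumerate}
\item[$(C_1)$] $\bC$ contains all finite conditions, and the union of any two compatible functions in $\bC$;
\item[$(C_2)$] $p\rest B_\xi\in\bC$ for all $p\in\bC$ and all $\xi$;
\item[$(C_3)$] each set $\bC_\xi:=\{p\in\bC\mid\dom p\subseteq B_\xi\}$ has size at most $\mu$.
\end{enumerate}
In Dow's lemma (see \cite{DTW}), conditions are graded by their size. The following proposition grades them by a rank derived from the thin cover.
\end{nr}

\begin{prop}\label{endowment}
There is a map $\rk:\bC\to\mu$ with the following property. For every dense set $E\subseteq\bC$ and every $\tau<\mu$, there is $E'\in[E]^{<\mu}$ such that, whenever $p,s\in\bC$ are compatible, $\rk(p)\le\tau$ and $|s|\le2$, some member of $E'$ is compatible with $p\cup s$.
\end{prop}

\begin{proof}
Fix injections $n_\xi:\bC_\xi\to\mu$. By thinness and regularity, we can choose $\rk(p)<\mu$ to be at least the order type of $\Xi(\dom p)$, and at least $n_\xi(p\rest B_\xi)$ for every $\xi\in\Xi(\dom p)$.

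Given $E$ and $\tau$, we build a continuous increasing sequence $(x_i)_{i\le\tau+3}$ in $[I]^{<\mu}$, starting from $x_0=\emptyset$. At step $i$, consider all conditions $q\cup t$, where
\[
q\in\bC_\xi\text{ and }n_\xi(q)\le\tau\text{ for some }\xi\in\Xi(x_i)\ ,\qquad\dom t\subseteq x_i\ ,\qquad|t|\le2\ .
\]
There are fewer than $\mu$ of them. Choose an extension in $E$ of each, and obtain $x_{i+1}$ by adding the domains of these extensions to $x_i$. Let $E'$ be the set of all extensions chosen during the construction. Then $|E'|<\mu$.

Let $p$ and $s$ be as in the statement, and put $\xi_i:=\xi(x_i\cap\dom p)$. This is a non-decreasing sequence in $\Xi(\dom p)$, so the set of $i<\tau+3$ with $\xi_i<\xi_{i+1}$ has order type at most $\tau$. There are at most two $i$ for which $\dom s$ meets $x_{i+1}\setminus x_i$, and removing two points from $\tau+3$ leaves a set of order type greater than $\tau$. So there is $i<\tau+3$ such that $\xi_i=\xi_{i+1}$ and $\dom s$ misses $x_{i+1}\setminus x_i$. For this $i$,
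\[
x_{i+1}\cap\dom p\subseteq B_{\xi_i}\qquad\text{and}\qquad x_{i+1}\cap\dom s\subseteq x_i\ .
\]
Since $\xi_i\in\Xi(x_i)\cap\Xi(\dom p)$, the condition $(p\rest B_{\xi_i})\cup(s\rest x_i)$ was considered at step $i$. Its chosen extension has domain in $x_{i+1}$, and is compatible with $p\cup s$ by the displayed inclusions.
\end{proof}

\begin{prop}\label{reflection}
Suppose that in a model $W$ of ZFC, $\theta>\mu$ is supercompact, $\mu^{<\mu}=\mu$, $\Thin(\mu)$ holds, and $\bR$ is a poset of size less than $\theta$. Let $K$ be generic over $W$ for $\bR\times\Fn(\theta,2,\mu)$. If $W\subseteq W[K]$ covers below $\mu$, then $\Link(\mu,\theta)$ holds in $W[K]$.
\end{prop}

\begin{proof}
We may assume that $\bR\in V_\theta^W$ and that $D$ is an ordinal. In $W$, choose a cardinal $\lambda>\theta+D$ and an elementary embedding $j:W\to M$ with critical point $\theta$, such that $j(\theta)>\lambda$ and $M$ is closed under $\lambda$-sequences. Put $I:=j(\theta)\setminus\theta$ and $\bC:=\Fn(I,2,\mu)^W$. Then
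\[
j\big(\bR\times\Fn(\theta,2,\mu)\big)\cong\bR\times\Fn(\theta,2,\mu)\times\bC\ ,
\]
and $j$ fixes every condition in $K$. So for every $\bC$-generic filter $H$ over $W[K]$, the embedding extends to $j:W[K]\to M[K][H]$. Since $j\rest D\in M$, the set
\[
A_H:=\{j(d)\mid d\in D,\ (\textstyle\bigcup H)(\theta+d)=1\}
\]
is a subset of $j(D)$ that belongs to $M[K][H]$.

Work in $W[K]$. Take from $W$ a thin $\mu$-cover of $I$ by sets of size at most $\mu$. It is still a thin $\mu$-cover by \ref{covering}, and $\bC$ satisfies $(C_1)$--$(C_3)$, so Proposition \ref{endowment} applies.

Let $c:\cP(D)\to\nu$, with $\nu\in[\mu,\theta)$ regular. As $j(\nu)=\nu$, it is forced that $j(c)(A_H)<\nu$. Let $E_c$ be the dense set of conditions in $\bC$ that decide this ordinal. Apply Proposition \ref{endowment} to $E_c$ and $\rk(\emptyset)$ to obtain $E_c^0$. Let $\tau_c<\mu$ bound the ranks of the members of $E_c^0$, and apply the proposition to $E_c$ and $\tau_c$ to obtain $E_c^1$. Define $h(c)$ as the supremum of the values decided by members of $E_c^0\cup E_c^1$. There are fewer than $\mu$ such values, so $h(c)<\nu$.

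Consider two maps $c,c'$ and distinct $d,e\in D$, and put $s:=\{(\theta+d,1),(\theta+e,0)\}$. If $\tau_c\le\tau_{c'}$, choose $p\in E_c^0$ compatible with $s$, and then $q\in E_{c'}^1$ compatible with $p\cup s$. If $\tau_{c'}<\tau_c$, make these choices with $c$ and $c'$ exchanged. In both cases, $p\cup q\cup s$ forces
\[
j(d)\in A_H\ ,\qquad j(e)\notin A_H\ ,\qquad j(c)(A_H)\le h(c)\ ,\qquad j(c')(A_H)\le h(c')\ .
\]
The ordinals $h(c)$ and $h(c')$ are fixed by $j$. By elementarity, $W[K]$ contains a set $A\subseteq D$ as required in $\Link(\mu,\theta)$.
\end{proof}

\section{The model}\label{model}

We will obtain $\Link(\mu,\theta)$ on a class of intervals that contains every regular cardinal. For this, $\Thin(\mu)$ must hold at the successors of limits of supercompact cardinals. We first force the necessary instances of approachability. A related result, the compatibility of very weak squares with a supercompact cardinal, is due to Foreman and Magidor \cite{FM}.

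\begin{nr}\label{cardinals}
\textbf{The cardinals.} Start with a proper class of supercompact cardinals. By \cite{Menas}, we may also assume GCH. After cutting the universe at the least inaccessible limit of supercompact cardinals, if there is one, we may assume that there is none. Call this model $V$.

Put $\kappa_0=\omega$, let $\kappa_{\alpha+1}$ be the least supercompact cardinal above $\kappa_\alpha$, and take suprema at limits. Thus $\kappa_\alpha$ is singular for every limit ordinal $\alpha$. Define
\[
\mu_\alpha:=\begin{cases}\kappa_\alpha^+&\text{if }\alpha\text{ is a limit ordinal,}\\ \kappa_\alpha&\text{if }\alpha\text{ is zero or a successor.}\end{cases}
\]
The intervals $[\mu_\alpha,\kappa_{\alpha+1})$ partition the infinite regular cardinals. Moreover $\omega^\alpha<\mu_\alpha$: this is clear for $\alpha=0$, and otherwise $\mu_\alpha$ is an uncountable cardinal greater than $\alpha$. These sequences are kept fixed in all extensions below.
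\end{nr}

\begin{nr}\label{poset}
\textbf{Forcing approachability.} Let $\delta$ be singular, and $\Sigma$ a set of infinite regular cardinals below $\delta$. The poset $\bQ(\delta,\Sigma)$ consists of the sequences $(a_\eta)_{\eta<\gamma}$, with $\gamma<\delta^+$ and $a_\eta\in[\eta]^{<\delta}$, that approach every $\beta\le\gamma$ with $\cf\beta\in\Sigma$. It is ordered by end-extension, and has size $\delta^+$ if $2^\delta=\delta^+$.

We call a poset \emph{$\nu$-strategically closed} if, in the game in which two players build a descending sequence of length $\nu+1$, the second player has a strategy that always lets her move. She moves at all non-zero even stages, including limits. In such a poset, an intersection of $\nu$ dense open sets is dense, and no new $\nu$-sequences of ordinals are added.

The poset $\bQ(\delta,\Sigma)$ is $\nu$-strategically closed for all $\nu<\delta$. At her stage $i$, the second player forms the union of the earlier moves, of length $\gamma_i$, and appends to it the set of the ordinals $\gamma_k$ from her earlier stages. If $i$ is a limit, that set is cofinal in $\gamma_i$, and each of its proper initial segments was appended before. So $\gamma_i$ is approached, and the union is a condition.

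By induction on $\gamma<\delta^+$, it follows that the conditions of length at least $\gamma$ are dense; at limit steps, use $\cf\gamma<\delta$. Hence, as long as cofinalities are preserved, the generic sequence witnesses $\AP(\delta,\mu)$ for all $\mu\in\Sigma$.
\end{nr}

\begin{prop}\label{ground}
There is a class forcing extension $V_1$ of $V$, with the same cofinalities, in which every $\kappa_{\alpha+1}$ is supercompact and $\Thin(\mu_\alpha)$ holds for all $\alpha$.
\end{prop}

\begin{proof}
For a singular cardinal $\delta$, define in $V$
\[
\Sigma(\delta):=\{\rho^+<\delta\mid\rho\text{ is a limit of cardinals that are }\gamma\text{-supercompact for all }\gamma<\delta\}\ .
\]
By GCH, this set depends only on $H(\delta)$. It contains $\mu_\alpha$ for every limit $\alpha$ with $\mu_\alpha<\delta$. Let $\bP$ be the Easton support iteration that forces with $\bQ(\delta,\Sigma(\delta))$ at each singular cardinal $\delta$, and is trivial elsewhere. Let $G$ be generic, and $V_1:=V[G]$.

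We use the standard facts on such iterations from \cite{Cummings}. By induction along the iteration, for every regular $\nu$ the poset $\bP_\nu$ has a dense subset of size at most $\nu$, and the part after $\nu$ is forced to be $\nu$-strategically closed. Thus every $\nu$-sequence of ordinals is added by a forcing of size at most $\nu$. This gives the preservation of ZFC and of cofinalities. It also gives GCH, by counting names for subsets of $\nu$, and for $\cf\delta$-sequences in a singular cardinal $\delta$. By \ref{poset}, Proposition \ref{apthin} and \ref{thindef}, $\Thin(\mu_\alpha)$ holds in $V_1$ for all $\alpha$.

It remains to show that $\theta:=\kappa_{\alpha+1}$ is supercompact in $V_1$. We use Silver's method of master conditions. In $V$, a cardinal below $\theta$ that is $\gamma$-supercompact for all $\gamma<\theta$ is supercompact \cite[\S22]{Kanamori}, and so is at most $\kappa_\alpha$. Therefore
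\begin{equation}\tag{$\dagger$}
\Sigma(\delta)\cap(\kappa_\alpha^+,\theta)=\emptyset\qquad\text{for all singular }\delta>\theta\ .
\end{equation}
Let $\lambda$ be the third successor of a singular cardinal above $\theta$, so that $|\bP_\lambda|\le\lambda$. Choose $j:V\to M$ with critical point $\theta$, such that $j(\theta)>\lambda^+$ and $M$ is closed under $\lambda^+$-sequences. Write $\bP_\lambda=\bP_\theta*\dot\bS$ and $G_\lambda=G_\theta*g$. As $\bS$ is $\theta$-strategically closed, any subset of $g$ of size less than $\theta$ in $V[G_\lambda]$ has a lower bound in $g$.

The iteration defined in $M$ agrees with $\bP$ up to $\lambda$, so $j(\bP_\theta)=\bP_\lambda*\dot\bR$. The poset $\bR$ is $\lambda^+$-strategically closed in $M[G_\lambda]$. It is also so in $V[G_\lambda]$, in which $M[G_\lambda]$ is closed under $\lambda^+$-sequences. Let $H$ be $\bR$-generic over $V[G_\lambda]$, and extend $j$ to
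\[
j:V[G_\theta]\to N:=M[G_\lambda*H]\ .
\]
The map $j\rest g$ belongs to $N$, and $g$ has size at most $\lambda$ there.

We construct in $N$ a lower bound $q\in j(\bS)$ of $j[g]$. Its support is the union of the supports of the $j(p)$, $p\in g$. This is an Easton support, because all coordinates of $j(\bS)$ lie above $j(\theta)>\lambda$. Suppose that $q\rest\delta$ has been defined and extends every $j(p)\rest\delta$, and work in a generic extension of $N$ below $q\rest\delta$. Since $g$ is a filter, the sequences $j(p)(\delta)$, $p\in g$, are pairwise comparable. Let $u$ be their union, and $\gamma<\delta^+$ its length.

If $u$ is one of these sequences, it is a condition. Otherwise $\gamma$ is a limit ordinal with $\cf\gamma\le\lambda$. A subset of $g$ of size less than $\theta$ in the present model already lies in $V[G_\lambda]$, and so has a lower bound in $g$. Hence $\cf\gamma\ge\theta$. Applying $j$ to $(\dagger)$ shows that $\Sigma(\delta)^M$ has no element in $[\theta,j(\theta))$. So $\gamma$ need not be approached, and $u$ is again a condition. Let $q(\delta)$ be a name for $u$. This completes the construction of $q$.

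Let $H'\ni q$ be $j(\bS)$-generic over $V[G_\lambda*H]$. Then $j$ extends to $j:V[G_\lambda]\to N[H']$, and
\[
U:=\{Y\in V[G_\lambda]\mid Y\subseteq\cP_\theta(\lambda),\ j[\lambda]\in j(Y)\}
\]
is a normal fine measure over $V[G_\lambda]$. The model $N$ is closed under $\lambda^+$-sequences in $V[G_\lambda*H]$, so $j(\bS)$ is $\lambda^+$-strategically closed there. Thus $H*H'$ adds no $\lambda^+$-sequences to $V[G_\lambda]$. Since $\cP_\theta(\lambda)$ has only $\lambda^+$ subsets in $V[G_\lambda]$, we get $U\in V[G_\lambda]$. The rest of $\bP$ adds no $\lambda$-sequences, so $\theta$ is $\lambda$-supercompact in $V_1$. As $\lambda$ can be arbitrarily large, $\theta$ is supercompact.
\end{proof}

\begin{nr}\label{laver}
\textbf{Indestructibility.} By Laver's theorem \cite{Laver}, for a supercompact cardinal $\theta$ and $\kappa<\theta$, there is a $\kappa^+$-directed closed, $\theta$-c.c.\ poset of size $\theta$ after which $\theta$ is supercompact and remains so under all $\theta$-directed closed set forcing. Iterate these preparations over $V_1$ with set supports, using $\theta=\kappa_{\alpha+1}$ and $\kappa=\kappa_\alpha$ at stage $\alpha$. The part before stage $\alpha$ has size less than $\kappa_{\alpha+1}$, and the part after it is $\kappa_{\alpha+1}$-directed closed. This is the usual way of obtaining a model $V_2$ in which every $\kappa_{\alpha+1}$ is indestructibly supercompact (see also \cite{Apter}).

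The factorization at stage $\alpha$ shows that $V_1\subseteq V_2$ covers below $\kappa_{\alpha+1}$. It therefore covers below every $\kappa_\alpha$, and below every $\mu_\alpha$ by \ref{covering}.ii). So $\Thin(\mu_\alpha)$ holds in $V_2$ for all $\alpha$, and $\mu_\alpha$ is still the successor of $\kappa_\alpha$ for limit $\alpha$.

Finally, $\mu_\alpha^{<\mu_\alpha}=\mu_\alpha$ in $V_2$. This is clear when $\mu_\alpha$ is $\omega$ or inaccessible. For limit $\alpha$, it follows from Solovay's theorem \cite{Solovay} that $2^\kappa=\kappa^+$ for every singular strong limit cardinal $\kappa$ above a strongly compact cardinal.
\end{nr}

\begin{thm}\label{main}
If ZFC is consistent with a proper class of supercompact cardinals, then it is consistent with the conjunction of the following statements.
\begin{enumerate}[i)]
\item Every normal space with an ortho-base is paracompact.
\item For every infinite regular cardinal $\nu$, every normal space in which each point has a decreasing neighborhood base indexed by $\nu$ is collectionwise normal.
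\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be generic over $V_2$ for the product
\[
\bE:=\prod_\alpha\Fn(\kappa_{\alpha+1},2,\mu_\alpha)
\]
with set supports. This is an Easton product, because no regular cardinal is a limit of the $\mu_\alpha$. Fix $\alpha$, put $\mu:=\mu_\alpha$ and $\theta:=\kappa_{\alpha+1}$, and write
\[
\bE\cong\big(\bE_{<\alpha}\times\Fn(\theta,2,\mu)\big)\times\bE_{>\alpha}\ ,\qquad G=K\times G_{>\alpha}\ .
\]
By induction on $\alpha$, we have $|\bE_{<\alpha}|\le\mu$; at limits, this uses $2^{\kappa_\alpha}=\mu$. Since $\mu^{<\mu}=\mu$, the first factor is $\mu^+$-c.c. The second is $\theta$-directed closed. By Easton's lemma \cite[Chapter 15]{Jech}, every sequence of ordinals of length less than $\theta$ in $V_2[G]$ lies in $V_2[K]$. As this holds for all $\alpha$, the extension $V_2[G]$ satisfies ZFC and preserves cofinalities, and $V_2\subseteq V_2[G]$ covers below every $\kappa_{\alpha+1}$. As in \ref{laver}, it covers below every $\mu_\alpha$.

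Consider $W:=V_2[G_{>\alpha}]$. This model has the same sequences of ordinals of length less than $\theta$ as $V_2$. So it has the same poset $\Fn(\theta,2,\mu)$, and it satisfies $\mu^{<\mu}=\mu$ and $\Thin(\mu)$. For each $\beta>\alpha$, the cardinal $\theta$ is supercompact after forcing with the factors indexed by $(\alpha,\beta]$, by indestructibility. By Easton's lemma, the later factors add no sequences of length less than $\kappa_{\beta+1}$. Since $\beta$ is arbitrary, $\theta$ is supercompact in $W$. Moreover, $W\subseteq W[K]=V_2[G]$ covers below $\mu$, because $V_2\subseteq V_2[G]$ does. Proposition \ref{reflection} now shows that
\[
V_2[G]\models\Link(\mu_\alpha,\kappa_{\alpha+1})\qquad\text{for every }\alpha\ .
\]

Work in $V_2[G]$. Every infinite regular cardinal lies in one of the intervals $[\mu_\alpha,\kappa_{\alpha+1})$, so ii) follows from Proposition \ref{separation}. For i), let $X$ be normal with an ortho-base, and let $X_\alpha$ be the set of non-isolated points $x$ with $\mu_\alpha\le\chi(x)<\kappa_{\alpha+1}$. By \ref{character} and Proposition \ref{separation}, these sets contain all non-isolated points, and every discrete closed family is separated at each of them. Since $\omega^\alpha<\mu_\alpha$, Proposition \ref{mixing} shows that $X$ is paracompact.
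\end{proof}

\begin{cor}
Relative to a proper class of supercompact cardinals, the statement that every normal space with an ortho-base is paracompact is independent of ZFC.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Example \ref{fleissner}.
\end{proof}

\begin{rem}
For $\nu=\omega$, statement ii) of Theorem \ref{main} gives the normal Moore space conjecture, by Bing's theorem. We do not know whether ii) can hold when the length of the base is allowed to vary from point to point. Our way of combining different characters, Proposition \ref{mixing}, uses the ortho-base. The exact consistency strength of i) also remains undetermined; Example \ref{fleissner} gives a measurable cardinal as a lower bound.
\end{rem}

\end{document}
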